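\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\Osc}{\mathcal G}
\newcommand{\bigO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\gin}{\mathrm g}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fp}{f.p.}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the free energy expansion]{A short proof of the free energy expansion in the random normal matrix model with spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

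\begin{abstract}
We give a short proof of the large $n$ expansion, due to Ameur, Charlier and Cronvall, for the free energy of a determinantal Coulomb gas in a radially symmetric potential. The droplet may have several components, and the weight may carry a smooth perturbation and a Fisher-Hartwig singularity at the origin.

Once the gaps in the droplet are filled, all orthogonal norms can be expressed through a single convex function. One Laplace estimate for this function, valid down to degree zero, yields every term of the expansion.

For a central disk and a fixed perturbation, the error improves from $n^{-1/12}(\log n)^3$ to $n^{-1}\log n$. For annular droplets we obtain the sharp dependence of the error on the size of the perturbation, which corrects the exponent in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Potential-theoretic setup}
Our assumptions and notation are those of Ameur, Charlier and Cronvall \cite{ACC}. The potential theory can be found in \cite{ST}.

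Write $dA=\frac1\pi\,dxdy$ and $\Delta=\partial\bar\partial$. Let $Q:\C\to\R\cup\{+\infty\}$ be radially symmetric, lower semicontinuous and finite on a set of positive capacity, with $\liminf_{z\to\infty}Q(z)/\log|z|>2$. The \textit{equilibrium measure} $\sigma$ is the probability measure minimizing
\[
I_Q[\mu]=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int Q\,d\mu ,
\]
and its support $S$ is the \textit{droplet}. The \textit{obstacle function} $\check Q$ is the largest subharmonic minorant of $Q$ which is at most $2\log|z|+\bigO(1)$ at infinity. We assume that the coincidence set $S^*=\{Q=\check Q\}$ equals $S$, and that
\[
S=\bigcup_{\nu=0}^NS^\nu,\qquad S^\nu=\{a_\nu\le|z|\le b_\nu\},\qquad 0\le a_0<b_0<\dots<a_N<b_N .
\]
We also assume that $Q$ is $C^6$-smooth with $\Delta Q>0$ in a neighbourhood of $S$. It is then standard that
\begin{equation}\label{frostman}
d\sigma=\Delta Q\,\1_S\,dA,\qquad \check Q(z)=2\int\log|z-w|\,d\sigma(w)+\mathrm{const}.
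\end{equation}

\subsection{Coulomb gas ensembles}
Fix $\alpha>-1$ and a bounded, continuous, radially symmetric function $h$ which is $C^4$-smooth near $S$. For real $s$ put
\[
k=sh+\alpha\ell,\qquad \ell(z)=2\log|z|,
\]
and consider the partition function
\[
Z^{(\alpha)}_{n,sh}=\int_{\C^n}\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^ne^{k(z_j)-nQ(z_j)}\,dA(z_j).
\]
The superscript is dropped when $\alpha=0$.

\subsubsection{Geometric functionals}
The expansions involve the Barnes function $G$, the Riemann function $\zeta$, and the following quantities.
\begin{enumerate}[label=(\Roman*)]
\item $E_Q[\sigma]=\int\log\Delta Q\,d\sigma$, and the Euler characteristic $\chi(S)$, which is $1$ if $a_0=0$ and $0$ if $a_0>0$.
\item $F_Q[\sigma]=\sum_\nu F_Q[S^\nu]$, where
\[
F_Q[S^\nu]=-\Big[\frac{\log(r^2\Delta Q)}{12}+\frac{r\,\partial_r\log\Delta Q}{16}\Big]_{r=a_\nu}^{r=b_\nu}
+\frac1{24}\int_{a_\nu}^{b_\nu}(\partial_r\log\Delta Q)^2\,r\,dr .
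\]
The lower boundary term is omitted when $a_\nu=0$.
\item $e_f=\sum_\nu e_{\nu,f}$ and $v_f=\sum_\nu v_{\nu,f}$, where, with $\partial_n$ the outward normal derivative,
\begin{align*}
e_{\nu,f}&=\frac12\int_{S^\nu}f\,\Delta\log\Delta Q\,dA+\frac1{8\pi}\int_{\partial S^\nu}(\partial_nf-f\,\partial_n\log\Delta Q)\,|dz|,\\
v_{\nu,f}&=\frac14\int_{S^\nu}|\nabla f|^2\,dA .
\end{align*}
\item The masses $M_{-1}=0$ and $M_\nu=\sigma(\{|z|\le b_\nu\})$, with $m_\nu=\lfloor nM_\nu\rfloor$ and $x_\nu=nM_\nu-m_\nu$. For $0\le\nu<N$ we set
\[
\rho_\nu=\frac{b_\nu}{a_{\nu+1}},\qquad
\mu_\nu=\sqrt{\frac{\Delta Q(b_\nu)}{\Delta Q(a_{\nu+1})}}\;\rho_\nu^{2(x_\nu-\alpha)}\,e^{s(h(a_{\nu+1})-h(b_\nu))}.
\]
\item The \textit{displacement term}, in which $(z;q)_\infty=\prod_{i\ge0}(1-zq^i)$:
\begin{align*}
\Osc_n(s,\alpha)&=\sum_{\nu=0}^{N-1}\big(x_\nu\log\mu_\nu-x_\nu^2\log\rho_\nu+\Theta_\nu\big),\\
\Theta_\nu&=\log\big[(-\rho_\nu\mu_\nu;\rho_\nu^2)_\infty\,(-\rho_\nu/\mu_\nu;\rho_\nu^2)_\infty\big].
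\end{align*}
\end{enumerate}

\subsection{The regular case}
The following is the expansion of \cite[Theorem 1.1]{ACC}.

\begin{thm}\label{regular}
Let $\alpha=0$. As $n\to\infty$,
\begin{align*}
\log Z_{n,sh}={}&-n^2I_Q[\sigma]+\frac n2\log n+n\Big[\frac{\log2\pi}2-1-\frac{E_Q[\sigma]}2+s\int h\,d\sigma\Big]\\
&+\frac{6-\chi(S)}{12}\log n+\chi(S)\zeta'(-1)+F_Q[\sigma]+\frac{\log2\pi}2\\
&+se_h+\frac{s^2}2v_h+\Osc_n(s,0)+\calE(n,s),
\end{align*}
where, uniformly for $|s|\le\log n$,
\[
\calE(n,s)=\bigO\Big(\frac{1+|s|^3}n\Big)\ \text{ if }a_0>0,\qquad
\calE(n,s)=\bigO\Big(\frac{(1+|s|^5)\log n}n\Big)\ \text{ if }a_0=0 .
\]
\end{thm}

For $a_0=0$ this improves the bound $\bigO(n^{-1/12}(\log n)^3)$ of \cite{ACC} in the whole range of $s$.

\begin{rem}
For $a_0>0$ the error is stated in \cite{ACC} as $\bigO((1+s^2)/n)$. This agrees with Theorem \ref{regular} for bounded $s$. In the full range $|s|\le\log n$ it is false, and the exponent $3$ cannot be lowered.

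To see this, take $Q=|z|^2-2\log|z|$ and $h=\min(|z|^2,4)$, so that $S=\{1\le|z|^2\le2\}$. Up to factors $1+\bigO(e^{-cn})$ caused by the truncation of $h$, the norms in \eqref{product} below equal $\Gamma(n+j+1)(n-s)^{-n-j-1}$. Hence
\begin{align*}
\log\frac{Z_{n,sh}}{Z_{n,0}}&=-\frac{3n^2+n}2\log\Big(1-\frac sn\Big)+\bigO(ne^{-cn})\\
&=\frac{3ns}2+\frac s2+\frac{3s^2}4+\frac{s^3}{2n}+\bigO\Big(\frac{1+s^2}n\Big).
\end{align*}
Here $\int h\,d\sigma=v_h=\frac32$ and $e_h=\frac12$. Thus $\calE(n,s)-\calE(n,0)\sim s^3/(2n)$ for $s=\log n$. The cubic term comes from the third cumulant of $\sum h(z_j)$, compare \cite{DLMS}.
\end{rem}

\subsection{Fisher-Hartwig singularity}
The same argument gives \cite[Theorem 1.4]{ACC}, again with the improved error.

\begin{thm}\label{conical}
Let $a_0=0$ and $\alpha>-1$. Uniformly for $|s|\le\log n$,
\begin{align*}
\log Z^{(\alpha)}_{n,sh}={}&-n^2I_Q[\sigma]+\frac n2\log n+n\Big[\frac{\log2\pi}2-1-\frac{E_Q[\sigma]}2+\int k\,d\sigma\Big]\\
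&+\Big(\frac5{12}+\frac{\alpha^2}2\Big)\log n+\zeta'(-1)-\log G(1+\alpha)+F_Q[\sigma]+\frac{1+\alpha}2\log2\pi\\
&+e_k-\frac\alpha2+\frac{s^2}2v_{0,h}+\frac12\sum_{\nu=1}^Nv_{\nu,k}+\frac{\alpha^2}2\log\big(b_0^2\Delta Q(0)\big)\\
&+\alpha s\big(h(b_0)-h(0)\big)+\Osc_n(s,\alpha)+\bigO\Big(\frac{(1+|s|^5)\log n}n\Big).
\end{align*}
\end{thm}

\subsection{Comments and related work}
For connected droplets, the expansion was predicted up to constants by Zabrodin and Wiegmann \cite{ZW}, and proved in the radial case by Byun, Kang and Seo \cite{BKS}. Charlier \cite{C} found an oscillating term of the same type as $\Osc_n$ for gases with annular hard walls.

The proof in \cite{ACC} classifies the competing peaks of each norm integral, applies Laplace's method, and sums the resulting terms in separate computations. For a central disk it cuts the sum at degree $n^{1/6}$ and treats the two ranges by different methods. Every summation is then redone, so that the terms depending on the cut can be cancelled. This cut goes back to \cite{BKS} and causes the error $n^{-1/12}(\log n)^3$, which is also the error in the recent expansions of Noda \cite{N}. The true order is expected in \cite{BKS} to be $1/n$.

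We keep the basic scheme of \cite{BKS}: the product formula, Laplace's method and the Barnes function. From \cite{ACC} we keep the grouping of degrees into blocks and the way the $q$-products arise at a gap. No result of either paper is used. The proof is shortened in three ways.
\begin{enumerate}[label=(\roman*)]
\item We fill the gaps, so that every component of the droplet is governed by a translate of one convex function $\Lambda$. No classification of peaks is needed.
\item We work in the variable $\log|z|^2$ and sum at half-integers. All the summations then become a single application of the midpoint rule.
\item We show that the remainder in Laplace's formula differs by $\bigO(1/(n(j+1)))$ from its value for the Ginibre ensemble, for fixed $s$ and every degree $j\ge0$. This removes the cut.
\end{enumerate}
Describing norms of monomials by a Legendre transform in logarithmic coordinates, and comparing them with the Gaussian model in low degrees, are familiar ideas in toric K\"ahler geometry, see Song and Zelditch \cite{SZ}. The logarithmic coordinate also underlies the work of Shen and Forrester \cite{SF} on gases on a cylinder.

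\subsection{Plan of this paper}
Section \ref{prel} introduces and estimates $\Lambda$. Section \ref{annular} treats the gaps and proves Theorem \ref{regular} for $a_0>0$. Section \ref{disk} proves Theorem \ref{conical}, which contains the remaining case of Theorem \ref{regular}.

\section{Preliminaries}\label{prel}

Throughout, $n$ is large and $|s|\le\log n$. The positive constants $c,C$ and all implied constants are independent of $n$, $s$ and the degree.

\subsection{The product formula and the logarithmic coordinate}
Monomials are orthogonal with respect to a radial weight, so Andr\'eief's identity gives
\begin{equation}\label{product}
Z^{(\alpha)}_{n,sh}=n!\prod_{j=0}^{n-1}h_j,\qquad h_j=\int_\C|z|^{2j}e^{k-nQ}\,dA .
\end{equation}

We regard radial functions as functions of $t=\ell(z)$, and primes on them denote $t$-derivatives. (In expressions such as $h(b_0)$ and $\Delta Q(0)$ the argument is still a radius.) Thus $dA=e^t\,dt$, $\Delta f=e^{-t}f''$ and $f'=\frac r2\partial_rf$. The component $S^\nu$ becomes the interval with endpoints $t_\nu^-=\ell(a_\nu)\ge-\infty$ and $t_\nu^+=\ell(b_\nu)$.

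The mean of $2\log|z-w|$ over rotations of $w$ is $\max(\ell(z),\ell(w))$. Together with \eqref{frostman} this gives
\begin{equation}\label{energy}
\check Q'(t)=\sigma(\{\ell\le t\}),\qquad \check Q''=e^t\Delta Q\,\1_S,\qquad -I_Q[\sigma]=\int(t\check Q'-Q)\,d\sigma .
\end{equation}
In particular $\check Q$ is convex, and it is affine with slope $M_\nu$ on the gap $[t_\nu^+,t_{\nu+1}^-]$.

\subsection{Filling the gaps}
Choose a smooth, radial, compactly supported cutoff $\psi$ which equals $1$ on disjoint, connected, radial open neighbourhoods $\calN_\nu$ of the sets $S^\nu$. We take its support so close to $S$ that $\lambda:=\psi\log\Delta Q$ and $\psi h$ belong to $C^4_c(\C)$. Define the \textit{filled potential} $P$ by
\[
P''=e^{t+\lambda},\qquad P(-\infty)=P'(-\infty)=0,
\]
and put
\[
\Lambda(y)=\log\int_\R\exp\big((y+\tfrac12+\alpha)t+s\psi h-nP\big)\,dt,\qquad y\ge\tfrac12 .
\]
The function $\Lambda$ is convex, by H\"older's inequality.

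Since $P''=Q''$ on $\calN_\nu$, there are constants $\gamma_\nu,B_\nu$ such that
\[
Q_\nu:=P-\gamma_\nu t+B_\nu\quad\text{equals $Q$ on }\calN_\nu .
\]
We have $(P-\check Q)''=e^{t+\lambda}\1_{\C\setminus S}$, so $\gamma_\nu$ is the $e^\lambda dA$-measure of $\{|z|<a_\nu\}\setminus S$. Hence $0\le\gamma_0<\dots<\gamma_N$, and $\gamma_0=0$ exactly when $a_0=0$. Set
\[
\Lambda_\nu(y)=\Lambda(y+n\gamma_\nu)-nB_\nu .
\]

\begin{lem}\label{fill}
For $0\le j<n$ we have $h_j=(1+\bigO(e^{-cn}))\sum_{\nu=0}^Ne^{\Lambda_\nu(j+1/2)}$.
\end{lem}

\begin{proof}
The function $Q_\nu-\check Q$ is convex, vanishes on $S^\nu$, and is strictly convex off $S$. It is therefore positive off $S^\nu$. Also $Q-\check Q$ is positive off $S$. By lower semicontinuity and the growth at infinity, these functions exceed $c\log(2+|z|^2)$ off $\calN_\nu$ and off $\bigcup_\nu\calN_\nu$, respectively. Since $e^{|sh|}\le n^C$, we obtain on all of $\C$
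\[
\Big|e^{sh-nQ}-\sum_\nu e^{s\psi h-nQ_\nu}\Big|\le n^Ce^{-n\check Q}(2+|z|^2)^{-cn}.
\]
Multiply by $|z|^{2j+2\alpha}$ and integrate. The terms on the left give $h_j$ and $e^{\Lambda_\nu(j+1/2)}$.

The maximum $\mathfrak m$ of $|z|^{2j}e^{-n\check Q}$ is attained on a circle $|z|=r\ge0$ in $S$, namely one where $\check Q'=j/n$. So the right side contributes $\bigO(\mathfrak me^{-cn})$. On the other hand $Q$ is Lipschitz near $S$, and integration over $r\le|z|\le r+1/n$ shows that $h_j\ge n^{-C}\mathfrak m$.
\end{proof}

From now on we write $h$ for $\psi h$, which changes none of the functionals. A radial function in $C^4_c(\C)$ has vanishing gradient at the origin. Hence
\begin{equation}\label{decay}
|\lambda^{(i)}(t)|+|h^{(i)}(t)|\le C\min(1,e^t),\qquad 1\le i\le4 .
\end{equation}

\subsection{The Laplace method}
Fix $0<\delta<K$. For $0<y\le Kn$ write $\tau=y/n$, and define $T=T(\tau)$ by $P'(T)=\tau$. Both $P$ and $P'$ are comparable with $e^t$, and $P''/P'=1+\bigO(e^t)$ by \eqref{decay}. Therefore
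\begin{equation}\label{Test}
e^T\asymp\tau,\qquad \frac1{T'(\tau)}=P''(T)=\tau(1+\bigO(\tau)).
\end{equation}
The Legendre transform $U(\tau)=\tau T-P(T)$ satisfies $U'=T$. The whole expansion will come from integrating the function
\begin{equation}\label{Phi}
\Phi(y)=nU(\tau)+\frac12\log\frac{2\pi}n+k(T)-\frac{\lambda(T)}2+\frac{J(T)\,T'(\tau)}n,
\end{equation}
where
\begin{equation}\label{J}
J=-\frac{1+\lambda'}{12}-\frac{\lambda''}8+\frac{\lambda'^2}{12}+\frac{k''+k'^2-k'\lambda'}2 .
\end{equation}

A superscript $\gin$ refers to the Ginibre data $\lambda=h=0$, with the same $\alpha$. For these data $P=e^t$ and $T=\log\tau$. With $\kappa=\frac{\alpha^2}2-\frac1{12}$ we have
\begin{equation}\label{ginibre}
\begin{split}
\Lambda^\gin(y)&=\log\Gamma(y+\tfrac12+\alpha)-(y+\tfrac12+\alpha)\log n,\\
\Phi^\gin(y)&=(y+\alpha)\log\frac yn-y+\frac12\log\frac{2\pi}n+\frac\kappa y .
\end{split}
\end{equation}

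\begin{lem}\label{laplace}
Let $R(y)=\Lambda(y)-\Phi(y)-T'(\tau)/(24n)$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R(y)=\bigO((1+|s|^3)/n^2)$ for $\delta n\le y\le Kn$;
\item $R(y)-R^\gin(y)=\bigO((1+|s|^5)/(ny))$ for $\frac12\le y\le Kn$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $y$ and put
\[
W(u)=\frac{P(T+u)-P(T)}\tau-u,\qquad g(u)=h(T+u)-h(T).
\]
For the Ginibre data, $g=0$ and $W$ equals $w(u):=e^u-1-u$. We interpolate between the two cases. For $0\le\eta\le1$ and $|\eps|\le y^{-1/2}$, let $W_\eta=w+\eta(W-w)$ and
\[
H=-\frac{W_\eta(\eps x)}{\eps^2}+(\alpha+\tfrac12)\eps x+\eta sg(\eps x),\qquad f(\eps,\eta)=\log\int_\R e^H\,dx .
\]
Since $W_\eta(0)=W_\eta'(0)=0$, we have
\begin{equation}\label{smooth}
\eps^{-2}W_\eta(\eps x)=x^2\int_0^1(1-v)W_\eta''(v\eps x)\,dv,
\end{equation}
so $H$ is $C^4$-smooth in $\eps$, also at $\eps=0$. The change $x\mapsto-x$ shows that $f$ is even in $\eps$. The substitution $t=T+x/\sqrt y$ gives
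\begin{equation}\label{subst}
\Lambda(y)=nU(\tau)+\frac T2+k(T)-\frac12\log y+f(y^{-1/2},1).
\end{equation}
We shall apply Taylor's formula to $f$ at $\eps=0$.

\smallskip\noindent\textit{Step 1: bounds.}
We have $W''(u)=e^{u+\lambda(T+u)-\lambda(T)}P''(T)/\tau$. Since $\lambda$ is bounded, $W_\eta\asymp w$. By \eqref{decay} and \eqref{Test},
\begin{equation}\label{close}
|W^{(i+2)}(u)-e^u|+|g^{(i)}(u)|\le C\tau(1+e^u)^2\quad(0\le i\le4),\qquad |g(u)|\le C\tau|e^u-1| .
\end{equation}
Put $u=\eps x$ and $\Omega=\eps^{-2}w(u)$. From $w(u)\ge c\min(u^2,|u|)$, $|\eps|\le\sqrt2$ and $e^u-1=\eps x+\eps^2\Omega$ we get
\[
|x|\le C(1+\Omega),\qquad |e^u-1|\le C|\eps|(1+\Omega).
\]
Thus \eqref{smooth} and \eqref{close} give, for $0\le i\le4$,
\begin{equation}\label{Hder}
|\partial_\eps^iH|+\tau^{-1}|\partial_\eta\partial_\eps^iH|\le C(1+|s|)(1+\Omega)^8 .
\end{equation}

Next we show that $H\le C-c\Omega$. Since $|s|\tau|\eps|\le Cn^{-1/2}\log n$, we have $|sg(u)|\le o(1)(1+\Omega)$. Choose $\vartheta\in(0,1)$ with $\vartheta/2>-\alpha-\frac12$. For $u<0$ we have $W_\eta(u)\ge|u|-C$, because $P\ge0$ and $P(T)\le C\tau$. For $u>0$ we have $W_\eta\ge cw$. As $\eps^{-2}\ge\frac12$, it follows that
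\[
(\alpha+\tfrac12)u\le C+\vartheta\eps^{-2}W_\eta(u)\qquad(u\in\R).
\]
Therefore $H\le C-(1-\vartheta)\eps^{-2}W_\eta(u)+o(1)(1+\Omega)\le C-c\Omega$.

Also $H\ge-C$ for $|x|\le1$. Hence every moment of $\Omega$ with respect to the probability measure $e^{H-f}dx$ is uniformly bounded, and we may differentiate under the integral sign.

\smallskip\noindent\textit{Step 2: the coefficients.}
At $(\eps,\eta)=(0,1)$ this measure is the centered Gaussian of variance $1/\omega$, where $\omega=P''(T)/\tau$. So $f(0,1)=\frac12\log(2\pi/\omega)$. Evaluate $\lambda$, $k$ and their derivatives at $T$, and put $p=1+\lambda'$, $q=k'+\frac12$. Then at $(0,1)$
\[
\partial_\eps H=qx-\frac{\omega p}6x^3,\qquad \partial_\eps^2H=k''x^2-\frac{\omega(p^2+\lambda'')}{12}x^4,
\]
and the Gaussian moments give
\[
\partial_\eps^2f(0,1)=\E\big[\partial_\eps^2H+(\partial_\eps H)^2\big]
=\frac1\omega\Big(k''+q^2-pq+\frac{p^2}6-\frac{\lambda''}4\Big)=\frac2\omega\Big(J+\frac1{24}\Big).
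\]
Note that $y\omega=ne^{T+\lambda}=n/T'(\tau)$. Comparing \eqref{subst} with \eqref{Phi}, we see that $R(y)$ is exactly the Taylor remainder:
\begin{equation}\label{remainder}
R(y)=\frac16\int_0^{y^{-1/2}}(y^{-1/2}-\eps)^3\,\partial_\eps^4f(\eps,1)\,d\eps .
\end{equation}
The same formula with $f(\eps,0)$ in place of $f(\eps,1)$ gives $R^\gin(y)$.

\smallskip\noindent\textit{Step 3: the remainder.}
Let $\cum$ denote joint cumulants with respect to $e^{H-f}dx$. They are multilinear, and they are polynomials in the joint moments. If $\partial$ is $\partial_\eps$ or $\partial_\eta$, then $\partial f=\cum(\partial H)$ and
\[
\partial\cum(X_1,\dots,X_m)=\sum_i\cum(X_1,\dots,\partial X_i,\dots,X_m)+\cum(X_1,\dots,X_m,\partial H).
\]
So $\partial_\eta\partial_\eps^4f$ is a finite sum of cumulants of at most five derivatives of $H$, exactly one of which involves $\partial_\eta$. By Step 1 it is $\bigO(\tau(1+|s|^5))$. Since $\tau/y^2=1/(ny)$, part (ii) follows from \eqref{remainder}.

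For (i), take $\eta=1$. In $\partial_\eps^4f$ the only cumulant with four entries has all of them equal to $\partial_\eps H$. Hence
\[
\partial_\eps^4f=s^4\cum(X,X,X,X)+\bigO(1+|s|^3),\qquad X=xg'(\eps x).
\]
The last cumulant vanishes at $\eps=0$, where $X$ is Gaussian, and its $\eps$-derivative is $\bigO(1+|s|)$. As $|\eps|\le(\delta n)^{-1/2}$, the first term is $\bigO(n^{-1/2}(1+|s|^5))=\bigO(1)$. Now (i) follows from \eqref{remainder}.
\end{proof}

\subsection{The midpoint rule}
The term $T'/(24n)$ in Lemma \ref{laplace} is precisely the correction in the midpoint rule. This gives the main estimate.

\begin{prop}\label{key}
\textup{(i)} For $\delta n\le y\le Kn$,
\[
\Lambda(y)=\int_{y-1/2}^{y+1/2}\Phi+\bigO\Big(\frac{1+|s|^3}{n^2}\Big).
\]
\textup{(ii)} For $y\in\{\frac12,\frac32,\dots\}$ with $y\le Kn$,
\[
\Lambda(y)-\Lambda^\gin(y)=\int_{y-1/2}^{y+1/2}(\Phi-\Phi^\gin)+\bigO\Big(\frac{1+|s|^5}{ny}\Big).
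\]
\end{prop}

\begin{proof}
Let $\Psi(y)=n\Psi_0(\tau)+\Psi_1(\tau)+n^{-1}\Psi_2(\tau)$ and $\Xi=(\Psi_0'',\Psi_1',\Psi_2)$. By Taylor's formula,
\begin{equation}\label{midpoint}
\Big|\int_{y-1/2}^{y+1/2}\Psi-\Psi(y)-\frac{\Psi_0''(\tau)}{24n}\Big|\le C\min\Big(\frac{\sup|\Xi|}n,\frac{\sup|\Xi'|}{n^2}\Big),
\end{equation}
with suprema over $(\tau-\frac1{2n},\tau+\frac1{2n})$. For (i), take $\Psi=\Phi$. Then $\Psi_0''=T'$ and $\Xi'=\bigO(1+s^2)$, and Lemma \ref{laplace}(i) applies.

For (ii), take $\Psi=\Phi-\Phi^\gin$. With $\phi=T-\log\tau$ we have
\[
\Psi_0'=\phi,\qquad \Psi_1=sh(T)-\tfrac12\lambda(T)+\alpha\phi,\qquad \Psi_2=(J(T)-\kappa)T'+\kappa\phi' .
\]
From \eqref{Test} and $T''=-(1+\lambda'(T))T'^2$ we get $\phi'=\bigO(1)$ and $\phi''=\bigO(1/\tau)$. By \eqref{decay}, both $J-\kappa$ and $J'$ are $\bigO((1+s^2)e^t)$. Hence
\[
\Xi=\bigO(1+s^2),\qquad \Xi'=\bigO((1+s^2)/\tau).
\]
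Use the first bound in \eqref{midpoint} if $y=\frac12$ and the second if $y\ge\frac32$, and apply Lemma \ref{laplace}(ii).
\end{proof}

\section{The gaps and the annular case}\label{annular}

\subsection{The displacement term}
This subsection applies to all $a_0\ge0$ and $\alpha>-1$. Put $\Phi_\nu(y)=\Phi(y+n\gamma_\nu)-nB_\nu$. If $t$ is determined by $y=nQ_\nu'(t)$, then \eqref{Phi} reads
\begin{equation}\label{Phinu}
\Phi_\nu(y)=yt-nQ_\nu(t)+\frac12\log\frac{2\pi}n+k(t)-\frac{\lambda(t)}2+\frac{J(t)}{nQ_\nu''(t)} .
\end{equation}

Let $0\le\nu<N$. The point $y=nM_\nu$ corresponds to $t=t_\nu^+$ for $\Phi_\nu$, and to $t=t_{\nu+1}^-$ for $\Phi_{\nu+1}$. The leading part $yt-nQ_\nu(t)$ has $y$-derivative $t$. The two leading parts agree at $y=nM_\nu$, because $\check Q$ has slope $M_\nu$ on the gap. Moreover $t_{\nu+1}^--t_\nu^+=-2\log\rho_\nu$. Taylor's formula and the definition of $\mu_\nu$ now give, for $|u|\le2L$ with $L=(\log n)^2$,
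\begin{equation}\label{linear}
(\Phi_{\nu+1}-\Phi_\nu)(m_\nu+u)=\log\mu_\nu-2u\log\rho_\nu+\bigO\Big(\frac{1+s^2+u^2}n\Big).
\end{equation}
In particular,
\begin{equation}\label{shift}
\int_{m_\nu}^{nM_\nu}(\Phi_{\nu+1}-\Phi_\nu)=x_\nu\log\mu_\nu-x_\nu^2\log\rho_\nu+\bigO\Big(\frac{1+s^2}n\Big).
\end{equation}

\begin{lem}\label{gaps}
We have
\[
\sum_{j=0}^{n-1}\log h_j=\sum_{\nu=0}^N\ \sum_{j=m_{\nu-1}}^{m_\nu-1}\Lambda_\nu(j+\tfrac12)+\sum_{\nu=0}^{N-1}\Theta_\nu+\bigO\Big(\frac{1+|s|^3}n\Big).
\]
\end{lem}

\begin{proof}
Let $D_\nu(u)=(\Lambda_{\nu+1}-\Lambda_\nu)(m_\nu+u)$. By Proposition \ref{key}(i), $D_\nu(u)$ equals the right side of \eqref{linear} for $|u|\le L$. Also $D_\nu$ is increasing, since $\Lambda$ is convex and $\gamma_{\nu+1}>\gamma_\nu$. As $\log\mu_\nu=\bigO(\log n)$, it follows that $\sgn(u)D_\nu(u)\ge cL$ whenever $|u|\ge L$.

Let $m_{\nu-1}\le j<m_\nu$. In the sum of Lemma \ref{fill}, the terms then drop by a factor $e^{-cL}$ at each step away from the index $\nu$. The only possible exception is one step across a gap whose critical index is within $L$ of $j+\frac12$. So, up to $\bigO(ne^{-cL})$, the difference between $\sum\log h_j$ and the double sum in the statement is
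\[
\sum_{\nu=0}^{N-1}\ \sum_{u\in\Z+\frac12,\ |u|<L}\log\big(1+e^{-\sgn(u)D_\nu(u)}\big).
\]
If $D_\nu(u)$ is replaced by $\log\mu_\nu-2u\log\rho_\nu$, the inner sum becomes $\Theta_\nu+\bigO(e^{-cL})$. The derivative of $\log(1+e^x)$ is at most $\min(1,e^x)$, so this replacement costs at most
\[
\frac Cn\sum_{u\in\Z+\frac12}(1+s^2+u^2)\min\big(1,e^{C|s|}\rho_\nu^{2|u|}\big)=\bigO\Big(\frac{1+|s|^3}n\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{regular} for $a_0>0$}
Here all $\gamma_\nu$ are positive, so Proposition \ref{key}(i) applies to every degree. It gives
\begin{equation}\label{block}
\sum_{j=m_{\nu-1}}^{m_\nu-1}\Lambda_\nu(j+\tfrac12)=\int_{m_{\nu-1}}^{m_\nu}\Phi_\nu+\bigO\Big(\frac{1+|s|^3}n\Big).
\end{equation}
Insert this in Lemma \ref{gaps}, and move the endpoints from $m_\nu$ to $nM_\nu$ by \eqref{shift}. We obtain
\begin{equation}\label{master}
\sum_{j=0}^{n-1}\log h_j=\sum_{\nu=0}^N\int_{nM_{\nu-1}}^{nM_\nu}\Phi_\nu+\Osc_n(s,\alpha)+\bigO\Big(\frac{1+|s|^3}n\Big).
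\end{equation}
Substitute $y=n\check Q'(t)$, so that $dy=nQ''\,dt=n\,d\sigma$ on $S^\nu$. By \eqref{Phinu} and \eqref{energy}, the sum of the integrals equals
\begin{equation}\label{total}
-n^2I_Q[\sigma]+\frac n2\log\frac{2\pi}n+n\int k\,d\sigma-\frac n2E_Q[\sigma]+\sum_{\nu=0}^N\int_{t_\nu^-}^{t_\nu^+}J\,dt .
\end{equation}

It remains to identify the last sum. In the coordinate $t$, with integrals and boundary terms taken between $t_\nu^-$ and $t_\nu^+$, the definitions (II) and (III) read
\begin{equation}\label{dictionary}
\begin{gathered}
F_Q[S^\nu]=-\Big[\frac{t+\lambda}{12}+\frac{\lambda'}8\Big]+\frac1{12}\int\lambda'^2\,dt,\qquad v_{\nu,f}=\int f'^2\,dt,\\
e_{\nu,f}=\frac12\int f\lambda''\,dt+\frac12\big[f'-f\lambda'\big]=\frac12\big[f'\big]-\frac12\int f'\lambda'\,dt .
\end{gathered}
\end{equation}
Comparison with \eqref{J} shows that
\begin{equation}\label{Jint}
\int_{t_\nu^-}^{t_\nu^+}J\,dt=F_Q[S^\nu]+e_{\nu,k}+\frac12v_{\nu,k}.
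\end{equation}
Take $\alpha=0$ and add $\log n!=n\log n-n+\frac12\log(2\pi n)+\bigO(1/n)$. The theorem follows from \eqref{product}. \qed

\section{The central disk with a Fisher-Hartwig singularity}\label{disk}

We now prove Theorem \ref{conical}. Let $a_0=0$. Formulas \eqref{block} and \eqref{Jint} still hold for $\nu\ge1$, so only the block $\nu=0$ has to be reconsidered.

By \eqref{ginibre} and the proof of Proposition \ref{key}, both $\Phi^\gin$ and $\Phi_0$ differ from $\kappa/y$ by a function integrable at $0$. For such a function $\Psi$ write
\[
\fp\int_0^m\Psi=\lim_{\xi\downarrow0}\Big(\int_\xi^m\Psi+\kappa\log\xi\Big).
\]
Recall from \cite[Section 5.17]{NIST} that $G(z+1)=\Gamma(z)G(z)$ and that, as $z\to+\infty$,
\[
\log G(z+1)=\frac{z^2}2\log z-\frac34z^2+\frac z2\log2\pi-\frac1{12}\log z+\zeta'(-1)+\bigO(1/z).
\]
Put $C_\alpha=\zeta'(-1)+\frac\alpha2\log2\pi-\log G(1+\alpha)$. Then \eqref{ginibre} gives
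\begin{align*}
\sum_{j=0}^{m-1}\Lambda^\gin(j+\tfrac12)&=\log\frac{G(m+1+\alpha)}{G(1+\alpha)}-\Big(\frac{m^2+m}2+\alpha m\Big)\log n\\
&=\Big(\frac{m^2}2+\alpha m\Big)\log\frac mn-\frac34m^2-\alpha m+\frac m2\log\frac{2\pi}n\\
&\qquad+\kappa\log m+C_\alpha+\bigO(1/m)\\
&=\fp\int_0^m\Phi^\gin+C_\alpha+\bigO(1/m).
\end{align*}
Take $m=m_0$ and add Proposition \ref{key}(ii), summed over $y=\frac12,\dots,m_0-\frac12$. Since $\gamma_0=0$, we obtain the counterpart of \eqref{block}:
\[
\sum_{j=0}^{m_0-1}\Lambda_0(j+\tfrac12)=\fp\int_0^{m_0}\Phi_0+C_\alpha+\bigO\Big(\frac{(1+|s|^5)\log n}n\Big).
\]
Thus \eqref{master} holds with this error, with $C_\alpha$ added, and with a finite part for $\nu=0$.

In the substitution $y=n\check Q'(t)$ we have $\log y=t+\log(n\Delta Q(0))+o(1)$ as $t\to-\infty$. So \eqref{total} is unchanged, except that the integral of $J$ for $\nu=0$ is replaced by
\[
\int_{-\infty}^{t_0^+}(J-\kappa)\,dt+\kappa\log\big(nb_0^2\Delta Q(0)\big).
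\]
For the disk, \eqref{dictionary} holds with the lower boundary terms omitted. We also have $k'=sh'+\alpha$, $k'(-\infty)=\alpha$ and $\lambda(-\infty)=\log\Delta Q(0)$. The last expression therefore equals
\[
\kappa\log n+F_Q[S^0]+e_{0,k}-\frac\alpha2+\frac{s^2}2v_{0,h}+\alpha s\big(h(b_0)-h(0)\big)+\frac{\alpha^2}2\log\big(b_0^2\Delta Q(0)\big).
\]
Adding $\log n!$ proves Theorem \ref{conical}. The choice $\alpha=0$ gives Theorem \ref{regular} for $a_0=0$. \qed

\begin{rem}
The proof also covers a shallow outpost. Suppose that $S^*=S\cup\{|z|=r_*\}$ with $r_*>b_N$, and that the conditions on $Q$ and $h$ hold near $S^*$. Regard the circle as a further component with $a_{N+1}=b_{N+1}=r_*$ and no mass. Since $Q-\check Q$ has a minimum there, $Q'=\check Q'$ on the circle, and Lemma \ref{fill} holds with the same proof. The new gap has $m_N=n$ and $x_N=0$, so only $u<0$ occurs in the proof of Lemma \ref{gaps}. Both theorems thus hold with the additional term $\log(-\rho_N\mu_N;\rho_N^2)_\infty$, which for $N=\alpha=0$ is the term found in \cite[Theorem 1.8]{ACC}.
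\end{rem}

\end{document}
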